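# A differential equation with two delays, negative feedback, and no periodic orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau>0$ be sufficiently small. We construct bounded $C^\infty$-functions $f,g:\mathbb R\to\mathbb R$, with $\xi f(\xi)<0$ and $\xi g(\xi)<0$ for $\xi\ne0$, for which the zero solution of
$$x'(t)=f(x(t-1))+g(x(t-\tau))$$
is hyperbolic and unstable and yet is the only periodic solution. So the classical theorem of Jones and Nussbaum, that negative feedback and instability imply periodic oscillation, does not extend from one delay to two.

**Key words:** Delay differential equation, two delays, negative feedback, periodic solution

**MSC:** 34K13, 34K11, 34K18

## 1. Introduction

A continuous function $f:\mathbb R\to\mathbb R$ describes *negative feedback* if $\xi f(\xi)<0$ for all $\xi\neq0$. Suppose that such a function is bounded and continuously differentiable, and that the zero solution of
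$$x'(t)=f(x(t-1))$$
is linearly unstable, which means $f'(0)<-\pi/2$. Then there is a nonconstant periodic solution. This theorem of Nussbaum [11], which followed work of Jones [5] on Wright's equation, needs neither monotonicity nor symmetry. It has analogues for equations with an instantaneous friction term [4], and for several state-dependent delays which coincide at the equilibrium [10]. See [8] for a survey of the case of one constant delay.

Here we deal with the question whether the theorem remains true for two different delays, that is, for
$$x'(t)=f(x(t-1))+g(x(t-\tau)),\qquad 0<\tau<1,\tag{1}$$
where $f$ and $g$ are bounded and both describe negative feedback.

Periodic solutions of such equations have been studied since the 1970s, notably in Nussbaum's memoir [12]. The known existence results need further hypotheses. Bélair and Campbell [1] treat local bifurcation. Global Hopf bifurcation and the Fuller index [2, 3] give information once certain periods can be excluded, as in [13, 14]. Kennedy [7] considers nonlinearities close to step functions, and Kiss and Lessard [9] give computer-assisted proofs for specific equations. Symmetric equations with commensurate delays go back to Kaplan and Yorke [6]. To our knowledge it has remained undecided whether negative feedback, boundedness, and instability alone are sufficient.

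They are not. Theorem 5.5 provides, for every sufficiently small $\tau>0$, an equation (1) with smooth $f$ and $g$ which has all three properties and no nonconstant periodic solution of any period, whether slowly oscillating or not. In the example $f'(0)=-3$, so the equation with $f$ alone has a periodic orbit. Adding a second negative feedback removes all periodic orbits. Our $f$ and $g$ are not monotone, and we do not decide the question for monotone feedback or for $\tau$ close to $1$.

The mechanism is as follows. Large positive solutions descend with speed close to $1$. The function $f$ nearly vanishes on a short interval around a level $\nu\approx1$, the *notch*, and $g$ has a very thin *spike* at a level $-\delta<0$. The spike has almost no effect unless a solution reaches it one time unit after crossing the notch. In that case the solution nearly stops inside the spike and is then thrown upward. This sustains an oscillation close to a periodic sawtooth function $p$. Further small terms in $f$ and $g$ make a solution carry two real numbers from one tooth to the next, and rotate this pair by an irrational angle. All of this is defined in Section 2.

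In Section 3 we compute the return map near $p$ and adjust two parameters. As a result no periodic solution stays near $p$, and every solution which reaches the level $5$ is captured near $p$ forever. A solution which falls to $-3/5$ is thrown above $5$, so it remains to exclude periodic solutions above $-3/5$. Section 4 does so for an equation without the spike. Section 5 shows that a periodic solution above $-3/5$ must use the spike, and that it must then stay near $p$.

Three ideas are borrowed. Nonlinearities which are constant on long intervals, and so erase the history of a solution, were used by Walther [16]. The global picture is that of a blue sky catastrophe, where a periodic orbit disappears by becoming infinitely long [3, 15]. Trapping an orbit on a torus with irrational flow is the idea behind Wilson's plugs [17]. No result from these papers is needed in the proofs.

**Notation, preliminaries.** Solutions of Eq. (1) are defined on $\mathbb R$. Smooth means $C^\infty$. For $E\subset\mathbb R$, $|E|$ is the Lebesgue measure and $1_E$ is the indicator function. We use the fact that the derivative of a Lipschitz function vanishes almost everywhere on each of its level sets.

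There are four small positive parameters, chosen in the order
$$\tau,\quad\kappa,\quad\lambda,\quad m.$$
Each is sufficiently small in terms of the preceding ones, and all statements are understood in this sense. Constants in $O(\tau)$ are absolute. Constants in other $O$-terms may depend on $\tau$, but not on the remaining parameters or on the solution considered.

## 2. The nonlinearities

Fix a smooth nonincreasing function $h$ with $h(\xi)\ge-3\xi$ for $\xi\ge0$ and
$$h=200\ \text{ on }(-\infty,-0.55],\qquad h(\xi)=-3\xi\ \text{ on }[-\tfrac12,\tfrac5{16}],\qquad h=-1\ \text{ on }[\tfrac25,\infty).$$
The number $\mu=\int_0^{2/5}(1+h)$ satisfies
$$0.166\le\mu\le0.172,\qquad \int_0^\xi|h|\ge\xi-\mu\quad\text{for }\xi\ge0.\tag{2}$$
Set
$$\delta=300\tau,\qquad n=\lfloor1/(6\tau)\rfloor,\qquad P=2+(3n+1)\tau=\tfrac52+O(\tau).$$
The *sawtooth* is the $P$-periodic function given by
$$p(t)=\begin{cases}-\delta-t,&1+\tau-P\le t\le\tau,\\[2pt] -\delta+J+\int_0^th(1-\delta-r)\,dr,&\tau<t\le1+\tau,\end{cases}$$
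where $J=\frac52-\mu+O(\tau)$ is determined by $p(1+\tau)=p(1+\tau-P)$. It jumps by $J$ at $t=\tau$, and $p'(t)=h(p(t-1))$ except at $\tau$ and $1+\tau$ modulo $P$. We have $p(t)=J-\delta-t$ on $(\tau,0.6-\delta]$. The minimum of $p$ on $(\tau,1+\tau]$ is
$$\Lambda=p(1-\delta)=\tfrac32+O(\tau),$$
and
$$p(t)=\Lambda+\tfrac32(t-1+\delta)^2\quad\text{on }[1-\delta,1+\tau].\tag{3}$$
Let $b=\Lambda-1+\delta=\frac12+O(\tau)$.

Next we prepare the small terms. They act in two time zones, $A$ and $B$, where solutions near $p$ will descend with the speeds
$$c_A=1+\kappa^2,\qquad c_B=1+\kappa+\kappa^2.$$
The *slots* of the zones are the times
$$\theta^B_j=-0.95+\tfrac38j\tau\quad(0\le j\le13),\qquad\theta^A_j=0.05+\tfrac12\tau+\tfrac38j\tau\quad(0\le j\le8n+4).$$
With $X\in\{A,B\}$,
$$\theta^X_j+\tfrac\tau2+\tau=\theta^X_{j+4},\qquad\theta^B_j+\tfrac\tau2+1=\theta^A_j,\qquad\theta^A_{8n+j}+\tfrac\tau2+1=P+\theta^B_j.\tag{4}$$

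At each slot a solution will make a small step. A *gate* with index $j$ will apply a function $H$ to the sum of the steps at the slots $j-1,j,j+1$ of its zone. The result becomes the step at the slot given by (4), in the same zone for a *short* gate and in the next zone for a *long* gate. Choose a smooth function $\Pi\ge0$ with zeroset $[1,2]$. The gates are these.

| zone | index | kind | $H(r)$ |
|---|---|---|---|
| $B$ | $0,\ 2$ | short | $-r$ |
| $B$ | $4,\ 6$ | short | $(r+1)^2$ |
| $B$ | $9$ | short | $-r+\Pi(r)$ |
| $B$ | $0$ | long | $-r$ |
| $B$ | $1$ | long | $r$ |
| $B$ | $2$ | long | $-3r/2$ |
| $A$ | $0,2,4,\dots,8n-2$ | short | $-r$ |
| $A$ | $8n$ | short | $r/2$ |
| $A$ | $8n$ | long | $r$ |
| $A$ | $8n+2$ | long | $3/2-r$ |

More precisely, each $H$ is a smooth function with period $1000$ and mean value zero. In the last two rows it agrees with the stated formula on $[-3,3]$ and satisfies $|H|\le5$ everywhere. In the other rows it agrees with the formula on $[-100,100]$.

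**Lemma 2.1.** *Let $\epsilon>0$ and finitely many smooth $T$-periodic real functions $H_i$ with mean value zero be given. There are $\phi_i\in C_c^\infty(\mathbb R)$ with $|\phi_i|\le\epsilon$ and $\int\phi_i=0$ which have the following property. For every $R>0$ there exists $\rho\in C^\infty_c(\mathbb R)$ with $|\rho|\le\epsilon$, $\int\rho=0$, and*
$$\int\phi_i(\xi)\rho(\xi-r)\,d\xi=H_i(r)\quad\text{for all }i\text{ and }|r|\le R.$$

**Proof.** Define $T$-periodic functions $\sigma,\alpha_i$ by the Fourier coefficients
$$\hat\sigma(l)=\Big(\sum_i|\hat H_i(l)|\Big)^{1/2},\qquad\hat\alpha_i(l)=\hat H_i(l)/\hat\sigma(l),$$
with $0/0=0$. They are smooth and real with mean value zero, $\sigma$ is even, and $\int_0^T\alpha_i(\xi)\sigma(\xi-r)\,d\xi=TH_i(r)$.

Choose $0\le E\in C_c^\infty(\mathbb R)$ with $\sum_{j\in\mathbb Z}E(\cdot+jT)=1$, and set $E_N=\sum_{|j|\le N}E(\cdot+jT)$. Then $\int E_Nv=(2N+1)\int_0^Tv$ for every continuous $T$-periodic $v$. Fix $\epsilon'>0$ with $\epsilon'|\sigma|\le\epsilon$. Take $\phi_i=E_N\alpha_i/((2N+1)T\epsilon')$ with $N$ large. Then take $\rho=\epsilon'E_{N'}\sigma$, with $N'$ so large that $E_{N'}=1$ within distance $R$ of the support of $E_N$. $\Box$

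Apply the lemma with $\epsilon=\kappa^2/8$ to the functions $c_XH$, one for each gate, where $X$ is the zone of the gate. This assigns a function $\phi$ to each gate. Take $\rho$ for $R=100+3\epsilon\max\int|\phi|$.

Let $v_X$ solve $v'=-c_X/(1+\rho(v))$ with $v_X(t)=-c_Xt$ near $-\infty$. Because of $\int\rho=0$ the same formula holds near $+\infty$. So
$$\Gamma_X(-c_Xt)=v_X'(t)+c_X$$
defines $\Gamma_X\in C_c^\infty(\mathbb R)$ with $\int\Gamma_X=0$ and $|\Gamma_X|\le\kappa^2/2$.

Set $a^X_j=p(\theta^X_j-\tau/2)$. To each pair $(X,j)$ in the table belongs one *clock*, and to each gate belongs a *reader*. These are the functions
$$\xi\mapsto\Gamma_X\Big(\frac{\xi-a^X_j}\lambda\Big)\qquad\text{and}\qquad\xi\mapsto\phi\Big(\frac{\xi-a^X_j+c_X\tau}\lambda\Big),$$
respectively. Choose $\lambda$ so small that their supports lie within distance $\kappa^2$ of $a^X_j$ and $a^X_j-c_X\tau$.

Let $g_1$ be the sum of all clocks and of the readers of the short gates. Let $f_1$ be the sum of the readers of the long gates. In each sum the supports are disjoint, hence $|f_1|,|g_1|\le\kappa^2/2$. The supports from zone $B$ lie in $(0.94,0.96)$ and those from zone $A$ in $(1.77,2.3)$. The two long readers of zone $A$ are supported in $(1.77,1.79)$.

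Let $w=\kappa^3$, and choose smooth functions as follows.

- $\chi:\mathbb R\to[0,1]$ is even, vanishes outside $[-2,2]$, and equals $1$ precisely on $[-1,1]$.
- $\ell$ is nondecreasing, with $\ell=0$ on $(-\infty,\Lambda-\kappa]$ and $\ell=1$ on $[\Lambda,\infty)$.
- $\zeta$ is nondecreasing, with $\zeta=0$ on $(-\infty,0.9]$ and $\zeta=1$ on $[0.91,\infty)$.
- $\omega\ge0$ depends only on $\tau$, has integral $1$, and is supported within distance $\tau/20$ of one level $a^A_j$ with $|a^A_j-1.87|\le\tau$.
- $k_0\ge0$ is supported in $[-\frac12,\frac12]$, has integral $1$, and takes each positive value at most twice.

The spike is
$$k(\xi)=\frac{J+\sqrt\kappa}{w}\,k_0\Big(\frac{\xi+\delta}{mw}\Big).$$
Its maximum $M$ does not depend on $m$, and $\int k=(J+\sqrt\kappa)m$. For parameters
$$1-\delta\le\nu\le1-\delta+\kappa,\qquad0\le\beta\le\kappa^2,\tag{5}$$
to be fixed in Section 3, define
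$$\begin{aligned}f(\xi)&=h(\xi)+(1-m)\,\chi\Big(\frac{\xi-\nu}w\Big)-\kappa\ell(\xi)+\beta\omega(\xi)+f_1(\xi),\\ g(\xi)&=m^2h(\xi)(1-\zeta(\xi))-\kappa^2\zeta(\xi)+g_1(\xi)+k(\xi).\end{aligned}\tag{6}$$
Both functions are smooth, describe negative feedback, and are bounded independently of $m$. On $[-\delta/2,\delta/2]$ we have $f(\xi)=-3\xi$ and $g(\xi)=-3m^2\xi$.

Every solution of Eq. (1) satisfies
$$x'(t)\ge-1-\kappa\ell(x(t-1))-2\kappa^2\ge-c,\qquad c=1+2\kappa.\tag{7}$$
Consequently, if $t_1\le t_2$ and $\varphi$ is continuous and nonnegative on $x([t_1,t_2])$, then
$$\int_{t_1}^{t_2}\varphi(x(t))\,dt\ge\frac1c\int_{x(t_2)}^{x(t_1)}\varphi(\xi)\,d\xi.\tag{8}$$

## 3. On solutions near the sawtooth

We begin with a single encounter with the spike, in the limit $m\to0$.

**Lemma 3.1.** *Let $m_i\to0$, and let $g^i,k^i$ be the corresponding functions $g,k$. Suppose continuous functions $x_i$ converge to $x$ uniformly on $[-2\tau,3\tau]$, satisfy $x_i(t)=-\delta-t+O(\kappa)$ on $[-2\tau,-\tau]$, and*
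$$x_i'(t)=\alpha_i(t)+g^i(x_i(t-\tau))\quad\text{on }[-\tau,3\tau].$$
*Here $\alpha_i$ is continuous, $-1\le\alpha_i\le-m_i$, and $\alpha_i(t)=-1$ unless $t=O(\kappa)$. Then, along a subsequence, $\int_{-\tau/2}^{\tau/2}k^i(x_i(t))\,dt$ converges to a number $I\in[0,J+\sqrt\kappa]$, and*
$$x(t)=\begin{cases}-\delta-t+O(\kappa),&-2\tau\le t\le\tau-\sqrt\kappa/2,\\ -\delta-t+I+O(\kappa),&\tau+\sqrt\kappa/2\le t\le3\tau.\end{cases}$$
*Every level set of $x$ meets $[\tau/2,3\tau]$ in a null set.*

**Proof.** 1. Until $x_i(t-\tau)$ reaches the support of $k^i$ we have $0\le g^i(x_i(t-\tau))\le m_i^2$. Therefore $x_i(t)=-\delta-t+O(\kappa)$ and $x_i'\le-m_i(1-m_i)$ up to a time $\tau+O(\kappa)$. This gives the first formula. It also shows that the integrals are at most $(J+\sqrt\kappa)/(1-m_i)$.

2. On $[-\tau/2,\tau/2]$ the functions $(x_i+\delta)/(m_iw)$ have derivative at most $-(1-m_i)/w$. By Helly's theorem a subsequence converges pointwise in $[-\infty,\infty]$. The limit is strictly decreasing where it is finite. So $k^i(x_i(t))$ converges boundedly to a function $u_0(t)$ which vanishes unless $t=O(\kappa)$ and takes the value $1$ at most twice. Set $I=\int u_0$. Almost everywhere on $[\tau/2,3\tau/2]$ we obtain $x'(t)=-1+u_0(t-\tau)\ne0$. Hence the level sets of $x$ are null there.

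3. It follows that $k^i(x_i(t-\tau))\to0$ almost everywhere on $[3\tau/2,5\tau/2]$, so that $x'=-1+O(\kappa)$ there. Repeating this argument on $[5\tau/2,3\tau]$ completes the proof. $\Box$

Let $q=1+m^2$. For $0.3\le d\le0.5$ define $\xi_d$ by $\xi_d(t)=\frac25-qt$ on $[-\tau,0]$ and
$$\xi_d'(t)=-1+(1-m)\,\chi\Big(\frac{c_B(t-d)}w\Big)+g(\xi_d(t-\tau))\quad\text{on }[0,d+3\tau].$$
This describes a descent from the level $2/5$ on which the notch acts at time $d$. Set
$$\eta_d(t)=\xi_d(d+3\tau)-c_A(1-d-3\tau)+\int_0^t\big(h(\xi_d(r))-\kappa^2\big)\,dr,\qquad\Psi(d)=\frac\kappa q\int_0^d\big(1-\ell(\eta_d(t))\big)\,dt.$$
Let $\mathcal D$ be the set of all $d$ with
$$|d-\tfrac25-\delta|\le10w\qquad\text{and}\qquad|\xi_d(d+t)-p(t)|\le\kappa^{1/3}\ \text{ on }[\tau+\sqrt\kappa,3\tau].\tag{9}$$
The function $\Psi\ge0$ is continuous and $\mathcal D$ is compact. Neither depends on $\nu$ or $\beta$. The first condition in (9) implies
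$$\xi_d(d+t)=p(t)+O(w)\quad\text{on }[-d,\tau-\kappa].\tag{10}$$

**Proposition 3.2.** *There exists $\hat d\in\mathcal D$ with $\Psi(\hat d)=0$.*

**Proof.** Under the first condition in (9) we have $\xi_d(d)=\frac25-d+r+O(m^2)$ with $0\le r\le2w$. So some $\hat d$ satisfies this condition and $\xi_{\hat d}(\hat d)=-\delta$.

For $|t-\hat d|\le w/c_B$ we have $-m\le\xi_{\hat d}'(t)\le-m+m^2$. The whole support of $k$ is traversed during this time, and the integral of $k(\xi_{\hat d})$ over it is at least $J+\sqrt\kappa$. Lemma 3.1 and the Arzelà–Ascoli theorem yield, for small $m$,
$$\xi_{\hat d}(\hat d+t)=p(t)+\sqrt\kappa+O(\kappa)\quad\text{on }[\tau+\sqrt\kappa,3\tau].$$
Hence $\hat d\in\mathcal D$. With (10) we get $\eta_{\hat d}(t)=p(1-\hat d+t)+\sqrt\kappa+O(\kappa)\ge\Lambda$ on $[0,\hat d]$. $\Box$

Let $x$ be a solution of Eq. (1). A time $s$ with $x(s-1)=\nu$ is called a *passage*

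- *of the first kind* if there is $t_0<s-1$ with $x(t_0)\ge5$ and $x>\nu$ on $[t_0,s-1)$,
- *of the second kind* if $|x(s+t)-p(t)|\le\kappa^{1/4}$ for $2\tau-P\le t\le-0.3$.

The *steps* at a passage are the numbers
$$y^X_j=\frac1\lambda\int_{|t-\theta^X_j|\le\tau/16}\big(x'(s+t)+c_X\big)\,dt,\qquad\text{with }y^X_{-1}=0.$$
Its *data* are $(d,y,z)$, where $y=y_0^B$, $z=y^B_2$, and $s-d$ is the first time after $s-1$ at which $x=2/5$. Set
$$S(y,z)=(y-1)^2+(z-1)^2,\qquad\Phi(y,z)=(z,\ \tfrac32-y+\tfrac12z).$$

**Proposition 3.3.** *There are a number $\lambda'>0$ and an affine function*
$$D(\nu)=\tfrac75-\nu+\kappa(1-\Lambda+\nu)+O(\kappa^2),$$
*with $\lambda'$ and the coefficients of $D$ independent of $\nu$ and $\beta$, such that every passage $s$ with data $(d,y,z)$ has the following properties.*

*(i) $x(s-d+t)=\xi_d(t)$ on $[-\tau,d+3\tau]$, and $x'=-c_B$ on $[s-1.02,s-0.98]$.*

*(ii) If $s$ is of the first kind then $y=z=0$ and $d=D(\nu)-\beta/(qc_B)$.*

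*(iii) If $d\in\mathcal D$ then there is exactly one passage $s'$ with $|s'-s-P|\le0.1$, the successor of $s$. It is of the second kind, and its data satisfy $|y'|,|z'|\le5$.*

*(iv) If $d\in\mathcal D$ and $|y|,|z|\le5$ then*
$$d'=D(\nu)-\frac{\kappa\beta}{qc_Ac_B}-\Psi(d)-\lambda'\,\Pi(S(y',z')).$$
*If also $S(y,z)\le2$ then $(y',z')=\Phi(y,z)$.*

**Proof.** We may assume $s=0$.

1. The action of a gate. Suppose that for $t$ within distance $2\tau$ of the slots of a zone $X$ the values $x(t),x(t-\tau),x(t-1)$ are within $O(\kappa^{1/4})$ of those of $p$. Then (6) gives
$$x'(t)=-c_X+f_1(x(t-1))+g_1(x(t-\tau)).\tag{11}$$
The clock with index $j$ is traversed near the time $\theta_j-\tau/2$ and contributes to (11) near $\theta_j+\tau/2$. The readers with index $j$ are traversed near $\theta_j+\tau/2$ and contribute near the slots given by (4). Here "near" means within $O(\kappa^{1/4})$. The times $\theta_j-\tau/2$, $\theta_j$, $\theta_j+\tau/2$, for all $j$, have mutual distances at least $\tau/8$.

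Thus each clock is traversed with constant speed, say $x(t)=a_j-c_X(t-t_j)$, and its contribution to (11) has integral zero. Between $\theta_j-\tau/2$ and $\theta_j+\tau/2$ lie the slots $j-1,j,j+1$. With $r=y_{j-1}+y_j+y_{j+1}$ we obtain
$$x(t)=a_j-c_X\tau+\lambda r+\lambda v_X\Big(\frac{t-t_j-\tau}\lambda\Big)\quad\text{for }|t-\theta_j-\tfrac\tau2|\le\tfrac\tau{16}.$$
So a reader with index $j$ produces the step
$$\int\phi(r+v_X(t))\,dt=\frac1{c_X}\int\phi(r+\xi)(1+\rho(\xi))\,d\xi=\frac1{c_X}\int\phi(\xi)\rho(\xi-r)\,d\xi.$$
Its absolute value is at most $R/3$ for every $r$, and it equals $H(r)$ for $|r|\le R$. At a slot which is the target of no gate the step is zero.

2. Assertion (i) for the second kind. For $|t+1|\le0.02$ we have $x(t-1)\in(1.8,1.86)$ and $x(t-\tau)\in(0.97,1.03)$, hence $x'(t)=-c_B$. Also $d=\frac25+\delta+O(\kappa^{1/4})$. For $-d-\tau\le t\le3\tau$ we have $x(t-1)\in(0.98,1.45)$, and thereby
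$$f(x(t-1))=-1+(1-m)\chi(c_Bt/w).$$
On $[-d-\tau,-d]$, $g(x(t-\tau))=-m^2$. This yields (i).

3. Passages of the first kind. By (7), more than two time units elapse between $t_0$ and the first later time at which $x=2.4$. So $x$ arrives there with $x'=-c_B$ on a whole unit interval. From then on $x(t)=-\delta-t+O(\kappa)$ until $t=-0.3$.

The levels of zone $A$ are now met with speed $c_B$ instead of $c_A$. The clock at $a^A_j$ contributes while $x=a^A_j-c_B\tau+O(\kappa^2)$. Its readers are supported within $\kappa^2$ of $a^A_j-c_A\tau$, and $(c_B-c_A)\tau=\kappa\tau$. By induction on $j$, all clocks and readers of zone $A$ are traversed with the constant speed $c_B$, and their contributions have integral zero. The support of $\omega$ is traversed with the same speed, and $\beta\omega$ contributes the integral $\beta/c_B$.

The term $\beta\omega$ acts near the level $0.87$, and the long readers of zone $A$ act near the level $0.78$. Both levels are reached after zone $B$. So in zone $B$ Eq. (11) holds with $f_1(x(t-1))=0$. Hence $y=z=0$, and the computation of Part 1 applies to this zone. Assertion (i) follows as in Part 2.

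4. Assertion (iii). Let $d\in\mathcal D$. By (i), (9), and (10), $x=p+O(\kappa)$ on $[-d,\tau-\kappa]$ and $x=p+O(\kappa^{1/3})$ on $[\tau+\sqrt\kappa,3\tau]$. Eq. (1) now gives successively
$$x'(t)=\begin{cases}-1+O(\kappa),&3\tau\le t\le1-d,\\ h(p(t-1))+O(\kappa),&1-d\le t\le1+\tau-\kappa,\\ O(1),&1+\tau-\kappa\le t\le1+\tau+\sqrt\kappa,\\ -1+O(\kappa),&1+\tau+\sqrt\kappa\le t\le P-0.2.\end{cases}$$
Thus $x=p+O(\kappa^{1/3})$ on $[\tau+\sqrt\kappa,P-0.2]$. There is exactly one $s'$ with $|s'-P|\le0.1$ and $x(s'-1)=\nu$. It equals $P+O(\kappa^{1/3})$ and is a passage of the second kind.

Part 1 applies to zone $A$. The arguments of its long gates are sums of at most three steps, so they lie in $[-R,R]$. This gives $|y'|,|z'|\le5$.

5. The steps. Let $|y|,|z|\le5$, and write $S=S(y,z)\le72$. According to the table, the steps of zone $B$ at the slots $0,2,4,6,8,10,13$ are
$$y,\quad z,\quad-y,\quad-z,\quad(y-1)^2,\quad(z-1)^2,\quad-S+\Pi(S).$$
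The others vanish, and the sum is $\Pi(S)$.

For $d\in\mathcal D$ the steps of zone $A$ are
$$y_0^A=-y,\qquad y^A_1=y+z,\qquad y_2^A=-\tfrac32z,\qquad y^A_{8n+4}=\tfrac12z,$$
$$y^A_{4j}=(-1)^jz,\qquad y^A_{4j+2}=(-1)^j(y-\tfrac12z)\qquad(1\le j\le2n),$$
and zero otherwise. Their sum is zero. If $S\le2$ then $|z|\le3$ and $|y-\frac12z|\le3$, and the long gates yield $(y',z')=\Phi(y,z)$.

6. The formulas for $d$ and $d'$.

6.1. Let $\bar s$ be any passage, with data $(\bar d,\bar y,\bar z)$ and $|\bar y|,|\bar z|\le5$. Write $\bar\Pi=\Pi(S(\bar y,\bar z))$. Integration of Eq. (1) over $[\bar s-1,\bar s-\bar d]$ gives
$$q(1-\bar d)=\nu-\tfrac25-\kappa(1-I_1)-(\kappa^2-m^2)I_2+\lambda\bar\Pi+I_3,\tag{12}$$
where
$$I_1=\int_{\bar s-2}^{\bar s-1}(1-\ell(x(t)))\,dt,\qquad I_2=\int_{\bar s-1-\tau}^{\bar s-\bar d-\tau}\zeta(x(t))\,dt,$$
and $I_3=\beta/c_B$ for the first kind, $I_3=0$ for the second kind. We have used $\ell(x)=0$ on $[\bar s-\bar d-1,\bar s-1]$.

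By Part 5 the descent from $\nu$ to $0.92$ takes the time $(\nu-0.92+\lambda\bar\Pi)/c_B$. From $0.92$ to $0.9$ the solution obeys $x'(t)=-1-\kappa+g(x(t-\tau))$, starting from an affine segment of slope $-c_B$. So
$$I_2=C+(\nu+\lambda\bar\Pi)/c_B,$$
with a constant $C=O(1)$ which is the same for all passages and all $\nu,\beta$. Define
$$D(\nu)=1-\frac1q\Big[\nu-\frac25-\kappa+\frac\kappa{c_B}\int_\nu^\infty(1-\ell)-(\kappa^2-m^2)\Big(C+\frac\nu{c_B}\Big)\Big],\qquad\lambda'=\frac\lambda q\Big(1-\frac{\kappa^2-m^2}{c_B}\Big).$$

6.2. For the first kind, $I_1=c_B^{-1}\int_\nu^\infty(1-\ell)$ and $\bar\Pi=\Pi(2)=0$. So (12) gives (ii).

6.3. Let $\bar s=s'$ in the situation of (iv). As the steps of zone $A$ add up to zero, $x(1-d+t)=\eta_d(t)$ on $[0,d]$. So the interval $[1-d,1]$ contributes $q\Psi(d)/\kappa$ to $I_1$. On $[s'-2,1-d]$ we have $x>\Lambda$, and by (3) the same holds on $[1,1+\tau+\sqrt\kappa]$.

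From then on until $s'-1$, $x'(t)=-c_B+\beta\omega(x(t-1))$. The support of $\omega$ was traversed with the constant speed $c_A$, because it lies within $\tau/20$ of a level $a^A_j$. So the last term has integral $\beta/c_A$. It acts near the level $1.04$, between $\Lambda-\kappa$ and $\nu$. Altogether
$$I_1=\frac q\kappa\Psi(d)+\frac1{c_B}\Big(\int_\nu^\infty(1-\ell)+\frac\beta{c_A}\Big),$$
and (12) gives the formula in (iv). $\Box$

Now we fix $\beta$ and $\nu$. Let $d_*$ minimize $d+\Psi(d)$ on $\mathcal D$. By Proposition 3.2, $\Psi(d_*)\le\hat d-d_*\le20w$. Define $\beta$ and $\nu$ by
$$\frac\beta{qc_B}\Big(1-\frac\kappa{c_A}\Big)=\Psi(d_*),\qquad D(\nu)=d_*+\frac\beta{qc_B}.$$
Then $0\le\beta=O(\kappa^3)$ and
$$\nu=1-\delta+\kappa(1-b)+O(\kappa^2),\tag{13}$$
so (5) holds. A passage of the first kind now has the data $(d_*,0,0)$, and the formula in Proposition 3.3 (iv) becomes
$$d'=d_*+\Psi(d_*)-\Psi(d)-\lambda'\Pi(S(y',z'))\le d-\lambda'\Pi(S(y',z')).\tag{14}$$

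**Corollary 3.4.** *Let $x$ be a periodic solution of Eq. (1).*

*(i) There is no infinite sequence of passages of $x$, each with $d\in\mathcal D$ and each the successor of the preceding one.*

*(ii) $x(t)<5$ for all $t$.*

**Proof.** 1. The affine map $\Phi$ fixes $(1,1)$. The eigenvalues of its linear part solve $r^2-\frac12r+1=0$. They are not algebraic integers, hence not roots of unity. So $(1,1)$ is the only periodic point of $\Phi$.

2. Suppose there is a sequence $s_0,s_1,\dots$ as in (i), with data $(d_j,y_j,z_j)$. Modulo the period there are only finitely many times $t$ with $x(t)=\nu$ and $x'(t)=-c_B$. So the data at $s_i$ and $s_l$ coincide for some $1\le i<l$. Summing (14) gives $\Pi(S(y_j,z_j))=0$ for $i<j\le l$, and thereby also for $j=i$. So $1\le S(y_j,z_j)\le2$ for these $j$. By Proposition 3.3 (iv), $(y_i,z_i)$ is a periodic point of $\Phi$. This contradicts $S(1,1)=0$.

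3. Suppose $x(t_0)\ge5$. A periodic solution has zeros, so there is a passage of the first kind, with data $(d_*,0,0)$. The map $\Phi$ preserves
$$Q(y,z)=S(y,z)-\tfrac12(y-1)(z-1).$$
We have $Q(0,0)=\frac32$ and $\frac34S\le Q\le\frac54S$. Hence $\frac65\le S\le2$ on the orbit of $(0,0)$. By induction, (14) and Proposition 3.3 yield successive passages with data $(d_*,\Phi^j(0,0))$ for all $j\ge0$. This contradicts (i). $\Box$

## 4. The equation without the spike

Let $F$ and $G$ be given by the right hand sides of (6), with $m=0$ and with $k$ omitted, for any $\nu,\beta$ as in (5). This section concerns
$$x'(t)=F(x(t-1))+G(x(t-\tau)).\tag{15}$$
On $(-\infty,0.9]$ we have $F=h$ and $G=0$. Both functions are nonpositive on $[0,\infty)$. The zeroset of $F$ is $\{0\}\cup N$, where $N=[\nu-w,\nu+w]$, and $G<0$ on $N$. The inequalities (7) and (8) remain valid. In particular, $G(x(t-\tau))=0$ whenever $x(t)\le0.8$.

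**Proposition 4.1.** *(i) A solution of Eq. (15) on a half-line $[t_0,\infty)$ has arbitrarily large zeros.*

*(ii) If $x:\mathbb R\to[-\frac35,\infty)$ is a bounded solution of Eq. (15) then $x=0$.*

**Proof.** 1. Assertion (i). A solution which eventually has one sign is eventually monotone. It converges to a zero of $F+G$, hence to $0$. For large $t$ we then have $x(t+1)=x(t)-3\int_{t-1}^tx$ with $|x|$ nonincreasing. This forces a change of sign.

2. Assertion (ii) in case every closed interval of length $1$ contains a zero.

2.1. Proof of $x>-\frac12$. Otherwise there are $t_0<t_1$ with $x(t_0)=0$, $x(t_1)=-\frac12$, and $-\frac12<x<0$ in between. By (7), $t_1-t_0\ge\frac12-\kappa$. From $x'(t_1)\le0$ we get $x(t_1-1)\ge0$, hence $x(t_1-1+t)\ge-ct$ for $t\ge0$. So $x'(t_1+t)\le3ct$ as long as $ct\le\frac12$, and always $x'\le200$. It follows that
$$x(t_1+t)\le-\tfrac12+\tfrac38+O(\kappa)<0\quad\text{for }0\le t\le\tfrac12+2\kappa.$$
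So $x$ is negative on an interval longer than $1$, a contradiction.

2.2. By Part 2.1, $|x'(t)|\le3|x(t-1)|+2\kappa^2|x(t-\tau)|$. Let $t_0<t_1$ be zeros. Wirtinger's inequality on the components of $\{x\ne0\}$ yields
$$\|x\|_{L^2(t_0,t_1)}\le\frac1\pi\|x'\|_{L^2(t_0,t_1)}\le\frac{3.1}\pi\|x\|_{L^2(t_0-1,t_1)}.$$
So $\|x\|_{L^2(t_0,t_1)}\le C\|x\|_{L^2(t_0-1,t_0)}$ with an absolute constant $C$. As $x$ is bounded, $x\in L^2(\mathbb R)$. Letting $t_0\to-\infty$ gives $x=0$.

3. Suppose now that some closed interval of length $1$ contains no zero. We derive a contradiction.

3.1. We may assume that $x$ is negative on this interval. Indeed, if it is positive, let $t_0$ be the next zero. Then $x$ is nonincreasing on $[t_0,t_0+1]$ and $x(t_0+1)<0$. If $t_1$ is the last zero in this interval then $x=0$ on $[t_0,t_1]$, and $x<0$ on $(t_1,t_1+1]$.

So by (i) there is a zero $z_1$ with $x<0$ on $[z_1-1,z_1)$. At every $t\in[z_1,z_1+1)$ with $x(t-\tau)\le0.9$ we have $x'(t)>0$. Therefore the next zero $z_2$ exceeds $z_1+1$. Also, $x$ is nonincreasing on $[z_1+1,z_2+1]$.

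3.2. Proof of $x<0.9$ on $[z_1,z_2]$. Otherwise let $t_*$ be the last time in this interval with $x=0.9$, and set $t_0=\max\{t_*,z_1+1\}$. Since $x'>0$ on $[t_*+\tau,z_1+1)$ we have $x(t_0)=0.9+O(\tau)$. With $y=x(t_0+1)$,
$$x(z_2+1)\le y-\int_{t_0}^{z_2}|h(x(t))|\,dt.$$

If $y\le0$ then (2) and (8) give $x(z_2+1)\le-0.728+O(\tau)$.

If $0<y<\frac5{16}$, apply (8) to $|h|-3y$ on $[t_0,t_0+1]$ and to $|h|$ on $[t_0+1,z_2]$. This gives
$$x(z_2+1)\le y-3y^2-0.728+O(\tau)\le\tfrac1{12}-0.728+O(\tau).$$

If $y\ge\frac5{16}$, choose $t_1\in[t_0+1,z_2]$ with $x(t_1)=\frac5{16}$. Then $x(t_1+1)\le\frac5{16}-\frac{15}{16}$.

Each case contradicts $x\ge-\frac35$.

3.3. By induction we obtain successive zeros $z_1<z_2<\cdots$ at distances greater than $1$, and $x'(t)=h(x(t-1))$ for $t\ge z_1$. The function $|x|$ increases on $[z_j,z_j+1]$, and $x$ is monotone on $[z_j+1,z_{j+1}+1]$. Let $M_j=|x(z_j+1)|$. We claim
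$$M_{j+1}\ge\tfrac54\min\{M_j,\tfrac12\}.\tag{16}$$
This implies $M_j\ge\frac58$ for all large $j$, which again contradicts $x\ge-\frac35$.

3.4. Proof of (16). Shift time so that $z_j=-1$. We assume $x(0)>0$. The argument uses only the monotonicity of $h$ and $|h(\xi)|\ge\psi(|\xi|)$, where $\psi(\xi)=\min\{3\xi,\frac{15}{16}\}$, so it covers both signs. Put $a=\min\{M_j,\frac12\}$ and $z=z_{j+1}>0$. The function $x$ is concave on $[0,1]$, and
$$\int_0^1\psi(at)\,dt\ge2a\int_0^1\psi(t/2)\,dt=\tfrac{165}{128}a\ge\tfrac{81}{64}a.$$

Suppose $z\le1$. Then $M_j=\int_{-1}^{z-1}|h(x)|\le z|h(x(z-1))|$, so $|h(x)|\ge a/z$ on $[z-1,0]$. On $[0,z]$, $x(t)\ge a(1-t/z)$. Hence
$$M_{j+1}=\int_{z-1}^z|h(x)|\ge a\Big(\frac1z-1+\frac{81}{64}z\Big)\ge\frac54a.$$

Suppose $z>1$. Let $y=x(1)$ and $y_0=\frac58a\le\frac5{16}$. If $y\ge y_0$, choose $t_1\in[1,z]$ with $x(t_1)=y_0$. Then $M_{j+1}\ge-x(t_1+1)\ge2y_0=\frac54a$. If $y<y_0$ then
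$$M_{j+1}\ge-x(2)\ge\int_0^1\psi(a(1-t)+yt)\,dt-y.$$
The right hand side is concave in $y$, and it is at least $\frac54a$ at $y=0$ and at $y=y_0$. $\Box$

## 5. Absence of periodic solutions

In this section $\tau,\kappa,\lambda$ are fixed and $m$ tends to $0$. At an extremum of a periodic solution the values $x(t-1)$ and $x(t-\tau)$ cannot have the same strict sign. So periodic solutions and their derivatives are bounded by $\sup|f|+\sup|g|$, hence uniformly in $m$.

A *limit solution* is a locally uniform limit $x$ of periodic solutions $x_i>-\frac35$ of Eq. (1), with $m=m_i\to0$ and with convergent parameters $\nu_i\to\nu$, $\beta_i\to\beta$. Every sequence of periodic solutions $x_i>-\frac35$ with $m_i\to0$ has a subsequence which converges in this sense. For a limit solution let
$$Z=x^{-1}(0),\qquad K=x^{-1}(-\delta).$$
Passing to a weak-$*$ limit in the term with the spike we find that, almost everywhere,
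$$x'(t)=F(x(t-1))+G(x(t-\tau))+u(t),\qquad0\le u(t)\le M\,1_K(t-\tau).\tag{17}$$
Limit solutions are bounded and Lipschitz continuous, with $x\ge-\frac35$. They satisfy (7) and (8), and (13) holds.

For a solution of Eq. (1) or a limit solution, a time $s$ is a *trigger* if
$$|x(s-1)-\nu|\le2w\qquad\text{and}\qquad|x(s)+\delta|\le w.$$
A trigger of a limit solution is *strict* if $x(s-1)\in N$ and $x(s)=-\delta$. A strict trigger of $x$ is a trigger of $x_i$ for large $i$.

A trigger requires a descent at almost the greatest possible speed, and this determines its prehistory.

**Proposition 5.1.** *If $s$ is a trigger then*
$$x(s+t)=-\delta-t+O(\kappa)\ \text{ on }[-1-b,0],\qquad x(s+t)\ge\Lambda-O(\kappa)\ \text{ on }[-1.9,-1-b].$$

**Proof.** Let $s=0$. Integrating (7) over $[-1,0]$ and using (13) we get $\int_{-2}^{-1}\ell(x)\ge1-b-O(\kappa)$. So the set
$$E=\{t\in[-2,-1]:x(t)\le\Lambda-\kappa\}$$
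has measure at most $b+O(\kappa)$. Because of $x(-1-t)\le\nu+2w+ct$, it contains an interval of length $b-O(\kappa)$ ending at $-1$. Hence $|E\cap[-2,-1-b]|=O(\kappa)$.

If $t\in[-1.9,-1-b]$ and $x(t)=\Lambda-\kappa-r$ with $r>0$, then $E$ contains $[t-\min\{r/c,0.1\},t]$. So $r=O(\kappa)$, which is the second assertion. In particular $x(-1-b)\ge1+b-\delta-O(\kappa)$. Together with $x(0)\le-\delta+w$ and (7) this gives the first assertion. $\Box$

By (17), the spike acts on a limit solution only if the solution spends positive time at the level $-\delta$. We measure the time spent at the levels $0$ and $-\delta$ by
$$V(t)=|Z\cap[t-1,t]|+|K\cap[t-\tau,t]|.$$
Almost everywhere $V'=-L$, where
$$L(t)=1_Z(t-1)+1_K(t-\tau)-1_Z(t)-1_K(t).$$

**Proposition 5.2.** *For a limit solution, $L(t)\ge0$ at almost every $t$ which is not a strict trigger.*

**Proof.** 1. At almost every $t\in Z\cup K$ we have $x'(t)=0$ and $G(x(t-\tau))=0$. By (17), at such $t$,
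$$t-\tau\in K\qquad\text{or}\qquad t-1\in Z\qquad\text{or}\qquad x(t-1)\in N.\tag{18}$$
The first two alternatives give $L(t)\ge0$. For $t\in K$ the third one means that $t$ is a strict trigger. It remains to exclude the third alternative for $t\in Z$.

2. Suppose $x(0)=0$ and $x(-1)\in N$. By (7),
$$-\delta-t-O(\kappa)\le x(t)\le-ct\quad\text{on }[-1,0].$$
So $K$ misses $[-1,-\tau]$. Then $u=0$ and $x'\le200$ almost everywhere on $[-\tau,0]$. As $200\tau<\delta$, $K$ misses $[-1,0]$.

There is no trigger $s\in[0,0.9]$. Otherwise Proposition 5.1 and $x(0)=0$ would give $s=\delta+O(\kappa)$, and then $x(-1)=1+O(\kappa)\notin N$. Also, $x>0$ on $[-1,-0.1]$. So (18) shows $t-\tau\in K$ for almost every $t\in K\cap[0,0.9]$. By induction over intervals of length $\tau$ this set is null.

Therefore $u=0$ almost everywhere on $[0,0.9]$. With (8) and (2),
$$x(0.9)\le\int_{-1}^{-0.1}F(x(t))\,dt\le-\frac1c\int_{0.1c}^{0.9}|h|<-0.7,$$
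in contradiction to $x\ge-\frac35$. $\Box$

**Proposition 5.3.** *For small $m$, every periodic solution $x\ne0$ of Eq. (1) with $x>-\frac35$ has a trigger.*

**Proof.** 1. We show that a limit solution without strict triggers tends to $0$ as $t\to\infty$.

By Proposition 5.2 the bounded function $V$ is nonincreasing, so $L$ is integrable. Choose $t_0$ with $M\int_{t_0}^\infty L<\tau$. Almost everywhere on $Z\cup K$ we have $x'=0$, and outside this set $u\le ML$. So $x'\le200+ML$ almost everywhere. For $t\in K$ with $t\ge t_0$ this gives
$$x\le-\delta+201\tau<0\quad\text{on }[t,t+\tau].$$

Let $l=\lceil1/\tau\rceil+1$. For $t\ge t_0$ the points $t,t+\tau,\dots,t+l\tau$ cannot all lie in $K$. Otherwise $x<0$ on $[t,t+l\tau]$, and (17) makes $x$ strictly increasing between the last two points.

So for $t\in K$ with $t\ge t_0$ there is a first $j\le l$ with $t+j\tau\notin K$. Then also $t+j\tau\notin Z$, and $L(t+j\tau)\ge1$. Hence
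$$|K\cap[t_0,\infty)|\le l\int L<\infty,$$
and $u$ is integrable on $[t_0,\infty)$. Every locally uniform limit of translates $x(t_j+\cdot)$, $t_j\to\infty$, therefore solves Eq. (15). By Proposition 4.1 (ii) it is zero.

2. On $[-\delta/2,\delta/2]$ Eq. (1) is linear, with the characteristic equation
$$r+3e^{-r}+3m^2e^{-\tau r}=0.\tag{19}$$
For $m=0$ there are, as is well known, exactly two roots with positive real part and none on the imaginary axis, because $\pi/2<3<5\pi/2$. Roots in the closed right half-plane are bounded uniformly for $m\le1$. By Rouché's theorem the same count holds for small $m$. In particular, each periodic solution $x\ne0$ satisfies $\max|x|>\delta/2$.

3. Suppose the assertion is false. Then there are $m_i\to0$ and periodic solutions $x_i\neq0$, $x_i>-\frac35$, without triggers. No limit of translates of the $x_i$ has a strict trigger. By Part 1, along a subsequence, $|x_i|<\delta/2$ on intervals whose lengths tend to $\infty$.

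Translate $x_i$ so that $0$ is the first later time with $|x_i|=\delta/2$. This time exists by Part 2. We obtain a limit solution $x$ without strict triggers, with $|x|\le\delta/2$ on $(-\infty,0]$ and $|x(0)|=\delta/2$.

On $(-\infty,0]$ we have $x'(t)=-3x(t-1)$, hence $|x^{(j)}|\le3^j\delta/2$ for all $j$. So $x$ is analytic there and its zeros are isolated. Thus $V(0)=0$. Proposition 5.2 gives $V=0$ on $[0,\infty)$, and $u=0$ almost everywhere. So $x\ne0$ solves Eq. (15) on $\mathbb R$, contrary to Proposition 4.1 (ii). $\Box$

**Proposition 5.4.** *For small $m$ the following holds. If $s$ is a trigger of a periodic solution $x>-\frac35$ of Eq. (1), then*
$$|x(s+t)-p(t)|\le\kappa^{2/5}\quad\text{on }[\tau+\sqrt\kappa/2,\ P-0.2],$$
*and there is a trigger $s'$ with $|s'-s-P|\le\kappa^{2/5}$.*

**Proof.** Consider a limit solution $x$ whose approximations $x_i$ have a trigger at $0$. By compactness it suffices to show that $x=p+O(\sqrt\kappa)$ on the stated interval, and that $x$ has a strict trigger at a time $P+O(\sqrt\kappa)$.

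1. By Proposition 5.1, Lemma 3.1 applies, with $\alpha_i(t)$ the first term on the right hand side of Eq. (1) for $x_i$. Let $I\in[0,J+\sqrt\kappa]$ be as in the lemma. In $[3\tau-1,\tau/2]$ zeros of $x$ occur only at times $-\delta+O(\kappa)$, where $x'=-1$. With the last assertion of the lemma we get $V(3\tau)=0$.

Let $s'$ be the first strict trigger in $[3\tau,\infty)$, or $s'=\infty$ if there is none. By Proposition 5.2, $V=0$ on $[3\tau,s')$. So $x$ satisfies Eq. (15) there.

We have $s'>1$, because $x(t-1)<\nu-w$ for $3\tau\le t\le1$. If $s'$ is finite then $x>0$ on $[s'-1.9,s'-2\delta]$, by Proposition 5.1. As $x(0)<0$, it follows that $s'>1.9$. Integration of Eq. (15) now yields
$$x(t)=p(t)+I-J+O(\sqrt\kappa)\quad\text{on }[\tau+\sqrt\kappa/2,\ 1+\tau].\tag{20}$$
In particular,
$$x(1+3\tau)-x(3\tau)=-1+\mu+O(\tau).$$

2. Let $t_0$ be the first time in $[3\tau,\infty)$ with $x\le0$. In case $s'=\infty$ it exists by Proposition 4.1 (i). Suppose $t_0+1\le s'$. By (8) and (2),
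$$\int_{3\tau}^{t_0}|F(x(t))|\,dt\ge x(3\tau)-\mu-O(\kappa),$$
which is also true for $t_0=3\tau$. Hence
$$x(t_0+1)\le x(1+3\tau)-x(3\tau)+\mu+O(\kappa)=-1+2\mu+O(\tau)<-\tfrac35.$$
This is impossible. So $s'<t_0+1$. In particular $s'$ is finite, $x>0$ on $[3\tau,s'-1]$, and $x$ is nonincreasing on $[1+3\tau,s']$.

3. Let $t_1=s'-1-b$. Proposition 5.1 gives
$$x(t)=-\delta+s'-t+O(\kappa)\quad\text{on }[t_1,s'].\tag{21}$$
By (3), the formulas (20) and (21) cannot both hold on $[1-\delta,1]$. So $t_1>1-\delta$.

Suppose $t_1>1.1$. Then $x(1+3\tau)\ge x(t_1)=\Lambda+O(\kappa)$, and (20) gives $I\ge J-O(\tau)$. So $x>1.4$ on $[3\tau,1]$, and $x'=-1+O(\kappa)$ on $[1+3\tau,1.1]$. With $I\le J+\sqrt\kappa$ we get $x(t_1)\le x(1.1)\le1.4+O(\tau)$, a contradiction.

Thus $1-\delta<t_1\le1.1$, and $1-\delta$ lies in $[s'-1.9,t_1]$. By Proposition 5.1, $x(1-\delta)\ge\Lambda-O(\kappa)$. With (20) we obtain $I=J+O(\sqrt\kappa)$.

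4. Now (20) and Eq. (15) give $x=p+O(\sqrt\kappa)$ on $[\tau+\sqrt\kappa/2,1.5]$. Comparison with (21) at $t=1.5$ yields $s'=P+O(\sqrt\kappa)$. Then (21) extends the estimate up to $P-0.2$. $\Box$

**Theorem 5.5.** *There exists $\tau_0>0$ such that for every $\tau\in(0,\tau_0)$ there are bounded $C^\infty$-functions $f,g:\mathbb R\to\mathbb R$ with the following properties.*

*(i) $\xi f(\xi)<0$ and $\xi g(\xi)<0$ for all $\xi\neq0$, $f'(0)=-3$, and $g'(0)<0$.*

*(ii) The characteristic equation of Eq. (1) at zero has exactly two roots with positive real part and no root on the imaginary axis.*

*(iii) The only periodic solution of Eq. (1) is $x=0$.*

**Proof.** Take $f$ and $g$ from (6), with $\nu$ and $\beta$ as fixed in Section 3. Assertion (i) is clear from Section 2, and (ii) was shown for Eq. (19). Suppose $x\ne0$ is a periodic solution.

1. Proof of $x>-\frac35$. Otherwise $x(t)=-\frac35$ for some $t$, since $x$ has zeros. By (7), $x\le-0.55$ on $[t-0.04,t]$. So $x'\ge199$ on $[t+0.96,t+1]$, and
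$$x(t+1)\ge-0.6-0.96\,c+7.96>5.$$
This contradicts Corollary 3.4 (ii).

2. By Propositions 5.3 and 5.4 there are triggers $t_0,t_1,\dots$ with $|t_{j+1}-t_j-P|\le\kappa^{2/5}$. Let $j\ge1$. The estimate of Proposition 5.4 at $t_{j-1}$ shows that there is a passage $s_j=t_j+O(\kappa^{2/5})$ of the second kind. Let $d_j$ be the first of its data. By Proposition 3.3 (i), $x'=-c_B$ between $s_j-1$ and $t_j-1$. Hence $|s_j-t_j|\le2w$.

3. Proof of $d_j\in\mathcal D$. We have $x(s_j-d_j+t)=\xi_{d_j}(t)$ on $[-\tau,d_j+3\tau]$. By Proposition 5.1, $k(x(t-\tau))=0$ on $[t_j-1,t_j]$. So the equation for $\xi_{d_j}$ gives
$$x(t_j)=\tfrac25-(t_j-s_j+d_j)+r+O(m^2)\quad\text{with }0\le r\le4w.$$
With $|x(t_j)+\delta|\le w$ we obtain the first condition in (9). The second one follows from Proposition 5.4 at $t_j$.

4. By Proposition 3.3 (iii), $s_{j+1}$ is the successor of $s_j$ for every $j\ge1$. This contradicts Corollary 3.4 (i). $\Box$
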